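\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\sort}{\mathtt{sort}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ks}{\overline{s}}
\newcommand{\kS}{\overline{S}}
\newcommand{\kF}{\overline{F}}
\newcommand{\gro}{\overline{\mathfrak{S}}}
\newcommand{\las}{\overline{\mathfrak{D}}}
\newcommand{\qlas}{\overline{\mathfrak{Q}}}
\newcommand{\latom}{\overline{\mathfrak{A}}}
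\newcommand{\glide}{\overline{\mathfrak{F}}}
\newcommand{\kaon}{\overline{\mathfrak{P}}}
\newcommand{\schub}{\mathfrak{S}}
\newcommand{\key}{\mathfrak{D}}
\newcommand{\atom}{\mathfrak{A}}
\newcommand{\slide}{\mathfrak{F}}
\newcommand{\pion}{\mathfrak{P}}
\newcommand{\kpi}{\overline{\pi}}
\newcommand{\kth}{\overline{\theta}}

\begin{document}

\title{Positive products in combinatorial $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.~Monical, O.~Pechenik and D.~Searles studied positive expansions among nine families of $K$-theoretic polynomials. We extend their results from single polynomials to products. For any three of the families, we decide whether products from the first two always expand positively in the third.

We prove their conjecture that a kaon times a glide polynomial is a positive sum of kaons, by an explicit rule. We also give positive rules for multiplying Lascoux atoms, quasiLascoux polynomials and quasiGrothendieck polynomials by symmetric Grothendieck polynomials.

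In the other direction, we show that a Demazure character times a Schubert polynomial need not be a positive sum of Demazure atoms, even when the Schubert polynomial is a Schur polynomial in all but two of the variables. This strengthens R.~Hodges's disproof of the Reiner--Shimozono conjecture.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $\Poly_n[\beta]=\mathbb{Z}[\beta][x_1,\dots,x_n]$. Given a linearly independent family $Z$ in this ring, call a polynomial \emph{$Z$-positive} if it is a $\mathbb{Z}_{\ge0}[\beta]$-linear combination of members of $Z$. Schubert calculus supplies many such families, and with them two kinds of question: when is one family positive in another, and when are products positive? The model case is the basis $\{\gro_a\}$ of \emph{Grothendieck polynomials} of A.~Lascoux and M.-P.~Sch\"utzenberger \cite{LS82}, in the form given by S.~Fomin and A.~Kirillov \cite{FK94}. These polynomials represent $K$-theoretic Schubert classes on flag varieties, and they multiply positively by a theorem of M.~Brion \cite{Bri02}.

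C.~Monical, O.~Pechenik and D.~Searles \cite{MPS21} studied the first question for nine families. Three consist of symmetric or quasisymmetric polynomials: the \emph{symmetric Grothendieck} polynomials $\ks_\lambda$, the \emph{quasiGrothendieck} polynomials $\kS_\alpha$, and the \emph{multifundamental} polynomials $\kF_\alpha$. The other six are bases of $\Poly_n[\beta]$: the Grothendieck polynomials, the \emph{Lascoux polynomials} $\las_a$, the \emph{quasiLascoux polynomials} $\qlas_a$, the \emph{Lascoux atoms} $\latom_a$, the \emph{glide polynomials} $\glide_a$, and the \emph{kaons} $\kaon_a$. We use their notation, in which removing the overbar means setting $\beta=0$. Thus $\schub_a$, $\key_a$, $\atom_a$, $\slide_a$ and $\pion_a$ are the Schubert polynomials, Demazure characters, Demazure atoms, fundamental slide polynomials and fundamental particles.

The main theorems of \cite{MPS21}, together with the earlier results recalled there, give every arrow of Figure~\ref{fig:poset} except $\gro\to\las$. That arrow is due to M.~Shimozono and T.~Yu \cite{SY23}. We write $X\preceq Y$ if $X=Y$ or the figure has a directed path from $X$ to $Y$.

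\begin{figure}[ht]
\[
\begin{tikzcd}[row sep=small]
 & & & \latom \arrow[dr] & \\
\gro \arrow[r] & \las \arrow[r] & \qlas \arrow[ur]\arrow[r] & \glide \arrow[r] & \kaon\\
\ks \arrow[u]\arrow[rr] & & \kS \arrow[u]\arrow[r] & \kF \arrow[u] &
\end{tikzcd}
\]
\caption{An arrow $X\to Y$ means that every member of $X$ is $Y$-positive.}\label{fig:poset}
\end{figure}

This paper answers the second question for the same nine families. Three conjectures were posed in \cite{MPS21}. The one on alternating sums was proved by L.~Pierson \cite{Pie24}, and the one on products of Lascoux polynomials was disproved by R.~Hodges \cite{Hod26}. Our first result proves the third \cite[Conjecture~3.10]{MPS21}, and shows that it is best possible at $\beta=0$.

\begin{theorem}\label{thm:kaon}
For all weak compositions $a$ and $b$, the product $\kaon_a\cdot\glide_b$ is a positive sum of kaons. Conversely, if $f\in\mathbb{Z}[x_1,\dots,x_n]$ is such that $\pion_a\cdot f$ is a positive sum of fundamental particles for every $a$ of length $n$, then $f$ is a positive sum of fundamental slide polynomials.
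\end{theorem}

The coefficients are given in Theorem~\ref{thm:kaonrule}. The rule is built from the multishuffles of T.~Lam and P.~Pylyavskyy \cite{LP07}, in the spirit of the product rules for slide and glide polynomials \cite{AS17,PS19}. At $\beta=0$, the closest earlier results are Searles's rule for a particle times a Schur polynomial \cite{Sea20} and the structure constants of the particle basis found by A.~Hicks and E.~Niese \cite{HN24}.

Multiplication by a Schur polynomial preserves positivity in each of the nine families at $\beta=0$; see J.~Haglund, K.~Luoto, S.~Mason and S.~van Willigenburg \cite{HLMvW11}, and \cite{Sea20}. Pechenik and Searles \cite{PS20} listed the $K$-theoretic analogue as open for the Lascoux, quasiLascoux, Lascoux atom and kaon bases. G.~Orelowitz and T.~Yu \cite{OY23} have since settled the Lascoux case. Theorem~\ref{thm:kaon} covers kaons, and our second result covers the rest.

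\begin{theorem}\label{thm:sym}
For every partition $\lambda$, the products
\[
\ks_\lambda\cdot\latom_a,\qquad \ks_\lambda\cdot\qlas_a,\qquad \ks_\lambda\cdot\kS_\alpha
\]
are positive sums of Lascoux atoms, of quasiLascoux polynomials, and of quasiGrothendieck polynomials, respectively.
\end{theorem}

We deduce explicit rules for these products from the rule of \cite{OY23}. They differ in form from the conjectural genomic skyline rules of \cite{Mon16}, which we do not address.

Our third result limits how far such positivity can extend. V.~Reiner and M.~Shimozono conjectured that products of Demazure characters are positive sums of Demazure atoms, and Hodges \cite{Hod26} found explicit counterexamples in $28$ or more variables. We show that positivity fails even when one factor is a Grassmannian Schubert polynomial.

\begin{theorem}\label{thm:negative}
Let $b=(0,1,2,4,3,6,5,8,7,10,9,12,11,14,13,16,15,17)$. For all sufficiently large $N$, the polynomial
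\[
s_{(N^{12})}(x_1,\dots,x_{16})\cdot\key_{Nb}(x_1,\dots,x_{18})
\]
is not a positive sum of Demazure atoms.
\end{theorem}

Here there is a conflict with the literature. According to \cite[\S1.3]{Hod26}, the preprint \cite{Ass21} of S.~Assaf gives a positive atom expansion for a Demazure character times any Schur polynomial in an initial segment of the variables. Theorem~\ref{thm:negative} shows that no such expansion exists in general. We have not examined the argument of that preprint. Our proof uses only classical identities and can be checked by hand.

Combining these three theorems with known results, we obtain the complete classification.

\begin{theorem}\label{thm:table}
Let $X,Y,Z$ be any three of the nine families. The following are equivalent.
\begin{enumerate}
\item For every $n$, each product of a member of $X$ and a member of $Y$ is $Z$-positive.
\item Table~\ref{tab:products} has an entry $X*Y$, and $X*Y\preceq Z$.
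\end{enumerate}
When these conditions fail, positivity already fails at $\beta=0$ for some $n\le 18$.
\end{theorem}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccccc}
* & \ks&\kS&\kF&\gro&\las&\qlas&\glide&\latom&\kaon\\ \hline
\ks & \ks&\kS&\kF&\gro&\las&\qlas&\glide&\latom&\kaon\\
\kS & &\kF&\kF&\glide&\glide&\glide&\glide&\kaon&\kaon\\
\kF & & &\kF&\glide&\glide&\glide&\glide&\kaon&\kaon\\
\gro & & & &\gro&\glide&\glide&\glide&\kaon&\kaon\\
\las & & & & &\glide&\glide&\glide&\kaon&\kaon\\
\qlas & & & & & &\glide&\glide&\kaon&\kaon\\
\glide & & & & & & &\glide&\kaon&\kaon\\
\latom & & & & & & & &-&-\\
\kaon & & & & & & & & &-
\end{array}
\]
\caption{The coarsest family $X*Y=Y*X$ in which products are positive. A dash means that there is none.}\label{tab:products}
\end{table}

Since every family contains $1$, Theorem~\ref{thm:table} extends the positivity assertions of \cite[Theorems~1.1--1.3]{MPS21}, which are among the inputs to its proof.

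Section~\ref{sec:defn} fixes definitions and states the results that we quote. We prove Theorem~\ref{thm:kaon} in Section~\ref{sec:kaons} and Theorem~\ref{thm:sym} in Section~\ref{sec:sym}. Section~\ref{sec:negative} contains the proofs of Theorems~\ref{thm:negative} and~\ref{thm:table}.

\section{Definitions and preliminaries}\label{sec:defn}

Weak compositions have length $n$ unless we say otherwise, and $[n]=\{1,\dots,n\}$. For a weak composition $a$, let $|a|$ be its sum, $\supp(a)$ the set of positions of its nonzero entries, $a^+$ the sequence of those entries, and $\sort(a)$ its decreasing rearrangement. When $b^+=a^+$, the dominance relation $b\ge a$ says that, for each $j$, the $j$th nonzero entry of $b$ lies weakly left of the $j$th nonzero entry of $a$.

\subsection{Glide polynomials and kaons}

The {\bf skyline diagram} $D(a)$ has $a_i$ boxes in row $i$. Its {\bf reading order} runs through rows $1,2,\dots,n$ in turn, each from left to right. We write $r(t)$ for the row of a box $t$.

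\begin{definition}\label{def:labeling}
A {\bf labeling} of $D(a)$ assigns a nonempty set $U_t\subseteq[n]$ to each box $t$ so that $\max U_t\le\min U_{t'}$ whenever $t'$ immediately follows $t$ in reading order, with strict inequality if $r(t)\neq r(t')$. The labeling is {\bf flagged} if $\max U_t\le r(t)$ for all $t$. A flagged labeling is {\bf mesonic} if $\max U_t=r(t)$ whenever $t$ is the last box of its row.
\end{definition}

Put $\|U\|=\sum_t|U_t|$ and $\x^U=\prod_t\prod_{i\in U_t}x_i$. The {\bf glide polynomial} and the {\bf kaon} are
\begin{equation}\label{eq:glidekaon}
\glide_a=\sum_{U\text{ flagged}}\beta^{\|U\|-|a|}\x^U,\qquad
\kaon_a=\sum_{U\text{ mesonic}}\beta^{\|U\|-|a|}\x^U .
\end{equation}
For a composition $\alpha$ with at most $n$ parts, $\kF_\alpha=\glide_{(0,\dots,0,\alpha)}$.

\begin{remark}
Equation~\eqref{eq:glidekaon} restates \cite[Definitions~2.3 and~3.3]{MPS21}. Given a flagged labeling, let $g_i$ be the number of sets containing $i$, and color $g_i$ red if $i$ is a nonminimal element of some set. (Only the first set containing $i$ can have this property.) Then $g$ is a glide of $a$, whose cut points are the largest labels of the nonempty rows. To recover the labeling, write the word $1^{g_1}2^{g_2}\cdots$ and begin a new set at each letter other than the first copy of a red value. Mesonic labelings correspond to mesonic glides.
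\end{remark}

\subsection{Lascoux atoms and quasiLascoux polynomials}

Let $\partial_i f=(f-s_if)/(x_i-x_{i+1})$, and set
\[
\kpi_i f=\partial_i\bigl(x_i(1+\beta x_{i+1})f\bigr),\qquad \kth_i=\kpi_i-1 .
\]
These operators commute with multiplication by symmetric polynomials. Each family satisfies the braid relations, so $\kpi_w$ and $\kth_w$ are defined for $w\in S_n$ by reduced words. Since $\kpi_i^2=\kpi_i$, we have $\kth_i\kpi_i=\kpi_i\kth_i=0$, and hence
\begin{equation}\label{eq:hecke}
\kth_w\kpi_i=\begin{cases}\kth_w+\kth_{ws_i}& ws_i>w,\\ 0& ws_i<w,\end{cases}
\qquad
\kpi_i\kth_w=\begin{cases}\kth_w+\kth_{s_iw}& s_iw>w,\\ 0& s_iw<w.\end{cases}
\end{equation}

Permutations act on weak compositions by permuting positions. Let $w_a$ be the shortest permutation taking $\sort(a)$ to $a$. The {\bf Lascoux polynomial} and the {\bf Lascoux atom} are
\begin{equation}\label{eq:operators}
\las_a=\kpi_{w_a}\x^{\sort(a)},\qquad \latom_a=\kth_{w_a}\x^{\sort(a)} .
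\end{equation}
If $\nu$ is a partition and $\nu_i=\nu_{i+1}$, then $\kth_i\x^\nu=0$. Therefore
\begin{equation}\label{eq:atomorzero}
\kth_u\x^\nu=\begin{cases}\latom_{u\nu}&\text{if }u=w_{u\nu},\\ 0&\text{otherwise.}\end{cases}
\end{equation}

In \cite{Mon16,MPS21}, these polynomials are defined instead by set-valued skyline fillings. The definitions agree, by V.~Buciumas, T.~Scrimshaw and K.~Weber \cite{BSW20} together with \cite[Remark~4.24]{MPS21}. We need only two features of the fillings that generate $\latom_a$ \cite[Definition~2.5]{MPS21}. First, the largest entry in the first box of each nonempty row is the index of that row. Second, all other conditions depend only on the relative order of the entries and of the nonempty rows.

The {\bf quasiLascoux} and {\bf quasiGrothendieck polynomials} are
\begin{equation}\label{eq:qlas}
\qlas_a=\sum_{b\ge a,\ b^+=a^+}\latom_b,\qquad \kS_\alpha=\qlas_{(0,\dots,0,\alpha)} .
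\end{equation}
The symmetric Grothendieck polynomial $\ks_\lambda$ is always taken in all the variables of the ambient ring.

\subsection{Known product rules}\label{sec:known}

Each of the families $\ks$, $\gro$, $\kF$ and $\glide$ has structure constants in $\mathbb{Z}_{\ge0}[\beta]$, by \cite{Buc02}, \cite{Bri02}, \cite{LP07} and \cite{PS19} respectively. The product $\ks_\lambda\las_a$ is $\las$-positive by \cite{OY23}. We need the rule of \cite{OY23} when $a$ is a partition $\mu$, so that $\las_a=\x^\mu$.

An {\bf increasing tableau} has strictly increasing rows and columns. Its reading word lists the columns from left to right, each in decreasing order. Let $P_\mu$ be the tableau of shape $\mu$ with $i+j-1$ in position $(i,j)$, and fix $M$ larger than $n$ and than every entry of $P_\mu$. Let $\mathcal{T}(\mu,\lambda)$ be the set of increasing tableaux $P$ with at most $n$ rows such that
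\begin{itemize}
\item the entries of $P$ that are at most $M$ form $P_\mu$, and
\item the letters exceeding $M$ in the reading word of $P$ form a word that is $0$-Hecke equivalent to the reading word of $P_\lambda$ with $M$ added to each letter.
\end{itemize}

For finite sets $A,B$ of integers, let the elements of $B$, from largest to smallest, each select the largest smaller element of $A$ that is not yet selected. Write $A\lhd B$ for the set selected. If $P$ has columns $A_1,A_2,\dots$, form $A_1\lhd(A_2\lhd(\cdots\lhd A_j))$ for each $j$, and replace its elements exceeding $n$ by the largest elements of $[n]$ missing from it. Let $d(P)$ be the weak composition whose $i$th entry counts the resulting sets that contain $i$.

\begin{theorem}[{\cite[Theorem~1.2]{OY23}}]\label{thm:OY}
For partitions $\mu$ and $\lambda$ with at most $n$ parts,
\[
\x^\mu\cdot\ks_\lambda=\sum_{P\in\mathcal{T}(\mu,\lambda)}\beta^{|d(P)|-|\mu|-|\lambda|}\,\las_{d(P)} .
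\]
\end{theorem}

The positivity in Theorem~\ref{thm:OY} also follows from \cite{Bri02} and \cite{SY23}, because both factors are Grothendieck polynomials.

\section{Products of kaons and glide polynomials}\label{sec:kaons}

\subsection{Shuffle fillings}

Fix weak compositions $a$ and $b$. Our alphabet $\mathcal{L}$ is the disjoint union of the boxes of $D(a)$ and the boxes of $D(b)$. We order it by declaring $t<t'$ whenever $r(t)>r(t')$. Among letters with the same value of $r$, those of $D(b)$ come first and those of $D(a)$ come second, each from left to right. This order has two properties that we use repeatedly.
\begin{itemize}
\item[(O.1)] If $t'$ immediately follows $t$ in the reading order of $D(a)$ or of $D(b)$, then $t>t'$ exactly when $r(t)\ne r(t')$.
\item[(O.2)] For $i\in\supp(a)$, the last box $t_i$ of row $i$ of $D(a)$ is the greatest letter $t$ with $r(t)\ge i$.
\end{itemize}

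A {\bf multishuffle} is a word in $\mathcal{L}$ in which every letter occurs, no two adjacent letters are equal, and every copy of $t$ precedes every copy of $t'$ whenever $t$ precedes $t'$ in the reading order of $D(a)$ or of $D(b)$.

\begin{definition}
An {\bf $(a,b)$-shuffle filling} of shape $c$ is a filling of $D(c)$ with one letter of $\mathcal{L}$ in each box such that
\begin{itemize}
\item[(F.1)] its reading word is a multishuffle whose maximal increasing runs are the nonempty rows,
\item[(F.2)] every letter $t$ in row $i$ has $r(t)\ge i$, and
\item[(F.3)] for each $i\in\supp(a)$, row $i$ is nonempty and ends with $t_i$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:kaonrule}
Let $K_{a,b}^c$ be the number of $(a,b)$-shuffle fillings of shape $c$. Then
\[
\kaon_a\cdot\glide_b=\sum_c\beta^{|c|-|a|-|b|}K_{a,b}^c\,\kaon_c .
\]
\end{theorem}

\begin{example}
Let $a=(2,0,1)$ and $b=(1,0,2)$. Number the letters $1,\dots,6$ in increasing order, so that $D(a)$ reads $563$ and $D(b)$ reads $412$. Listing rows $1,2,3$ in turn, the shuffle fillings are
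\[
456\,|\,\varnothing\,|\,123,\quad 456\,|\,3\,|\,123,\quad 456\,|\,13\,|\,23,\quad 456\,|\,13\,|\,123,\quad 456\,|\,123\,|\,23 .
\]
Hence $\kaon_{201}\glide_{102}=\kaon_{303}+\beta\kaon_{313}+\beta\kaon_{322}+\beta^2\kaon_{323}+\beta^2\kaon_{332}$, in agreement with the computation in \cite[\S3.2]{MPS21}.
\end{example}

To prove the theorem, we merge a labeling of $D(a)$ and a labeling of $D(b)$ into one object. A {\bf compatible pair} $(\tau,W)$ consists of a word $\tau_1\cdots\tau_m$ in $\mathcal{L}$ with no two adjacent letters equal, and nonempty sets $W_1,\dots,W_m\subseteq[n]$ such that $\max W_k\le\min W_{k+1}$, with strict inequality when $\tau_k>\tau_{k+1}$. To such a pair we attach the sets
\[
U_t=\bigcup_{k:\,\tau_k=t}W_k\qquad(t\in\mathcal{L}).
\]

\begin{lemma}\label{lem:merge}
The map $(\tau,W)\mapsto U$ is a bijection from compatible pairs to families $(U_t)_{t\in\mathcal{L}}$ of subsets of $[n]$, and it satisfies $\x^U=\x^W$. The family $U$ restricts to labelings of both $D(a)$ and $D(b)$ if and only if $\tau$ is a multishuffle.
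\end{lemma}

\begin{proof}
Given $U$, list the pairs $(i,t)$ with $i\in U_t$ in lexicographic order, and cut the list into maximal blocks on which $t$ is constant. Let $\tau_k$ be the letter of the $k$th block and $W_k$ its set of first coordinates. This is a compatible pair. Conversely, given a compatible pair, list the pairs $(i,\tau_k)$ with $i\in W_k$, first by $k$ and then by $i$. The list is strictly increasing in lexicographic order. The two constructions are therefore inverse, and $\x^U=\x^W$.

The sets $U_t$ are all nonempty exactly when every letter occurs in $\tau$. Assume this, and let $t'$ immediately follow $t$ in $D(a)$ or in $D(b)$. By (O.1), the labeling condition says that $\max U_t\le\min U_{t'}$, strictly if $t>t'$. Equivalently, every pair $(i,t)$ in the list precedes every pair $(i',t')$. This says that every $t$ in $\tau$ precedes every $t'$.
\end{proof}

Now let $(\tau,W)$ be a compatible pair in which $\tau$ is a multishuffle. For each maximal increasing run of $\tau$, ending at $\tau_k$ say, place that run in row $\max W_k$. These row indices strictly increase from run to run, so we obtain a filling $T$ satisfying (F.1). The sets $W_k$, placed in the corresponding boxes, form a mesonic labeling of the shape of $T$. Conversely, a filling satisfying (F.1) and a mesonic labeling of its shape give a compatible pair when both are read in reading order. So $(\tau,W)\mapsto(T,W)$ is a bijection.

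The remaining conditions on $U$ turn out to depend only on $T$.

\begin{lemma}\label{lem:flags}
The labelings of $D(a)$ and $D(b)$ given by $U$ are both flagged if and only if $T$ satisfies {\rm(F.2)}. In that case, the labeling of $D(a)$ is mesonic if and only if $T$ satisfies {\rm(F.3)}.
\end{lemma}

\begin{proof}
Both labelings are flagged exactly when $\max W_k\le r(\tau_k)$ for all $k$. Suppose that (F.2) holds and that $\tau_k$ lies in row $i$ of $T$. Then $\max W_k\le i\le r(\tau_k)$. Conversely, suppose that both labelings are flagged, and let $\tau_k$ be the last letter of row $i$. Then $i=\max W_k\le r(\tau_k)$. The row increases, so $r$ weakly decreases along it. Hence every letter $t$ in the row has $r(t)\ge i$.

Now assume (F.2). The labeling of $D(a)$ is mesonic exactly when $i\in U_{t_i}$ for all $i\in\supp(a)$. If row $i$ of $T$ ends with $t_i$, then the set in that box contains $i$, so $i\in U_{t_i}$. Conversely, suppose that $\tau_k=t_i$ and $i\in W_k$. The row of $T$ containing $\tau_k$ has index at least $\max W_k\ge i$, and at most $r(t_i)=i$. So it is row $i$. By (F.2) and (O.2), no greater letter occurs in that row, which therefore ends with $t_i$.
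\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kaonrule}]
By \eqref{eq:glidekaon}, the product $\kaon_a\glide_b$ is the sum of $\beta^{\|U\|-|a|-|b|}\x^U$ over all families $U$ that are mesonic on $D(a)$ and flagged on $D(b)$. By Lemmas~\ref{lem:merge} and~\ref{lem:flags}, these families correspond bijectively to pairs $(T,W)$, where $T$ is a shuffle filling and $W$ is an arbitrary mesonic labeling of its shape. For a fixed $T$ of shape $c$, the sum over $W$ is $\beta^{|c|-|a|-|b|}\kaon_c$.
\end{proof}

\begin{remark}
Taking $a=0$ recovers the kaon expansion of a glide polynomial \cite[Proposition~3.5]{MPS21}.
\end{remark}

\subsection{A converse for fundamental particles}

\begin{proposition}\label{prop:converse}
Given $b$, let $a$ have entry $1$ in each position $i+1\le n$ with $b_i>0=b_{i+1}$, and entry $0$ elsewhere. For every $f\in\mathbb{Z}[x_1,\dots,x_n]$, the coefficient of $\slide_b$ in $f$ equals the coefficient of $\pion_{a+b}$ in $\pion_af$.
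\end{proposition}

\begin{proof}
By linearity and homogeneity, we may take $f=\slide_{b'}$ with $|b'|=|b|$. By Theorem~\ref{thm:kaonrule}, we must show that $K_{a,b'}^{a+b}$ is $1$ if $b'=b$ and is $0$ otherwise.

Consider an $(a,b')$-shuffle filling of shape $a+b$. Every letter occurs exactly once. By (F.3), each row $j\in\supp(a)$ consists of the single letter $t_j$. Hence the rows indexed by $\supp(b)$ contain the letters of $D(b')$, in reading order. By (O.1), each such row lies within one row of $D(b')$.

We show by downward induction on $i\in\supp(b)$ that the last letter $t$ of row $i$, and hence every letter of that row, has $r(t)=i$. We have $r(t)\ge i$ by (F.2), which settles the case $i=n$. If $i<n$, then row $i+1$ is nonempty. Its first letter $t'$ has $r(t')=i+1$, either because $t'=t_{i+1}$ or by induction. Moreover, $t>t'$ by (F.1). If $r(t)\ge i+1$, then $t>t'$ forces $t$ and $t'$ to lie in the same row of $D(b')$, with $t$ on the right. This contradicts the reading order, so $r(t)=i$.

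Thus $b'=b$, and every letter $t$ lies in row $r(t)$. This determines the filling, and the filling so described does satisfy (F.1)--(F.3).
\end{proof}

Theorem~\ref{thm:kaon} follows from Theorem~\ref{thm:kaonrule} and Proposition~\ref{prop:converse}.

\begin{remark}
The converse does not extend to general $\beta$. For $n=2$, we have $\kaon_{(0,k)}=(1+\beta x_1)x_2h_{k-1}(x_1,x_2)$ for $k\ge1$, where $h_{k-1}$ is the complete symmetric polynomial. The other kaons are $1$ and the monomials divisible by $x_1$. Consider
\[
f=\glide_{10}-\beta\glide_{20}+\beta^2\glide_{30}+\beta\glide_{02}=x_1+\beta^2x_1^3+\beta\kaon_{02}.
\]
The first expression shows that $f$ is not glide-positive. The second shows that $f\kaon_a$ is kaon-positive when $a=0$ or $a_1>0$. Finally,
\[
f\kaon_{(0,k)}=(x_1+\beta^3x_1^4)x_2h_{k-1}(x_1,x_2)+\beta\glide_{02}\kaon_{(0,k)}
\]
is kaon-positive by Theorem~\ref{thm:kaonrule}.
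\end{remark}

\section{Products with symmetric Grothendieck polynomials}\label{sec:sym}

\subsection{Lascoux atoms}

For $u\in S_n$, let $u\downarrow s_i$ be the shorter of $u$ and $us_i$. For a reduced word $v=s_{j_1}\cdots s_{j_k}$, put $u\downarrow v=(\cdots(u\downarrow s_{j_1})\cdots)\downarrow s_{j_k}$. This is the usual downward action of the $0$-Hecke monoid, and it does not depend on the reduced word.

Let $C_{\lambda,a}^c\in\mathbb{Z}[\beta]$ be the coefficient of $\latom_c$ in $\ks_\lambda\latom_a$. Here the number of variables is the common length of $a$ and $c$. If $\lambda$ has more parts than there are variables, this coefficient is $0$.

\begin{theorem}\label{thm:atomrule}
The coefficient $C_{\lambda,a}^c$ is $\beta^{|c|-|a|-|\lambda|}$ times the number of tableaux $P\in\mathcal{T}(\sort(a),\lambda)$ such that
\[
\sort(d(P))=\sort(c)\qquad\text{and}\qquad w_c\downarrow w_{d(P)}^{-1}=w_a .
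\]
In particular, $\ks_\lambda\latom_a$ is a positive sum of Lascoux atoms.
\end{theorem}

\begin{proof}
The first identity of \eqref{eq:hecke} says that $\kth_w\kpi_i$ is the sum of $\kth_u$ over all $u$ with $u\downarrow s_i=w$. By induction on the length of $v$,
\[
\kth_w\kpi_v=\sum_{u:\ u\downarrow v^{-1}=w}\kth_u .
\]
Apply this with $v=w_d$ to $\x^{\sort(d)}$. By \eqref{eq:operators} and \eqref{eq:atomorzero}, we obtain
\begin{equation}\label{eq:thetaD}
\kth_w\las_d=\sum_{\substack{\sort(c)=\sort(d)\\ w_c\downarrow w_d^{-1}=w}}\latom_c .
\end{equation}
Since $\ks_\lambda$ is symmetric, $\ks_\lambda\latom_a=\kth_{w_a}(\x^{\sort(a)}\ks_\lambda)$. Expand $\x^{\sort(a)}\ks_\lambda$ by Theorem~\ref{thm:OY}, and apply \eqref{eq:thetaD} to each term.
\end{proof}

\begin{example}
Let $n=3$, $\lambda=(1)$ and $a=(0,1,0)$. Then $w_a=s_1$ and $x_1\ks_{1}=\las_{200}+\las_{101}+\beta\las_{201}$. Applying \eqref{eq:thetaD} gives
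\[
\ks_{1}\cdot\latom_{010}=\latom_{020}+\latom_{011}+\beta\latom_{120}+\beta\latom_{021}.
\]
\end{example}

\begin{remark}
Commuting the symmetric factor past the operators is a familiar device. A.~Pun \cite{Pun16} used it for a Schur polynomial times a Demazure character.
\end{remark}

\subsection{QuasiLascoux and quasiGrothendieck polynomials}

We now group the atoms into quasiLascoux polynomials, following the strategy of \cite{Sea20} for $\beta=0$.

Let $a$ have nonzero entries in positions $n_1<\dots<n_\ell$. A weak composition $e$ of length $k\le n$ is {\bf $a$-admissible} if $e^+=a^+$ and the positions $r_1<\dots<r_\ell$ of its nonzero entries satisfy $r_j\le n_j$ for all $j$. For such an $e$, define
\[
m_q=q+\min\bigl(\{n-k\}\cup\{n_j-r_j: r_j\ge q\}\bigr)\qquad(1\le q\le k).
\]
Then $1\le m_1<\dots<m_k\le n$. For a composition $\gamma$ with $k$ positive parts, let $\gamma[a,e]$ be the weak composition of length $n$ with $\gamma_q$ in position $m_q$ and zeros elsewhere.

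\begin{theorem}\label{thm:qlasrule}
For every partition $\lambda$ and weak composition $a$,
\[
\ks_\lambda\cdot\qlas_a=\sum_{e,\gamma}C_{\lambda,e}^\gamma\,\qlas_{\gamma[a,e]},
\]
where $e$ is $a$-admissible and $\gamma$ is a composition with positive parts and the same length as $e$.
\end{theorem}

The proof rests on the fact that $C^c_{\lambda,b}$ ignores the zeros of $c$. For $p\subseteq[n]$, write $b|_p$ for the subsequence of $b$ in the positions $p$.

\begin{lemma}\label{lem:restrict}
Let $p=\supp(c)$. If $\supp(b)\subseteq p$, then $C_{\lambda,b}^c=C_{\lambda,b|_p}^{c^+}$. Otherwise $C_{\lambda,b}^c=0$.
\end{lemma}

\begin{proof}
Write $p=\{p_1<\dots<p_k\}$. Let $R$ be the $\mathbb{Z}[\beta]$-algebra map sending $x_{p_q}$ to $x_q$ and the other variables to $0$. Then $R\ks_\lambda=\ks_\lambda(x_1,\dots,x_k)$.

Let $d$ be a weak composition. Every filling for $\latom_d$ contains each element of $\supp(d)$, so $R\latom_d=0$ unless $\supp(d)\subseteq p$. If $\supp(d)\subseteq p$, then $R\latom_d$ counts the fillings with all entries in $p$. Renaming $p_q$ as $q$, both as an entry and as a row index, identifies these with the fillings for $\latom_{d|_p}$. Hence $R\latom_d=\latom_{d|_p}$.

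Now apply $R$ to $\ks_\lambda\latom_b=\sum_dC_{\lambda,b}^d\latom_d$ and compare coefficients of $\latom_{c^+}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qlasrule}]
By \eqref{eq:qlas} and Lemma~\ref{lem:restrict}, $\ks_\lambda\qlas_a$ is the sum of $C_{\lambda,b}^c\latom_c$ over all pairs $(b,c)$ with $b^+=a^+$, $b\ge a$ and $\supp(b)\subseteq\supp(c)$. Encode such a pair by
\[
p=\supp(c)=\{p_1<\dots<p_k\},\qquad \gamma=c^+,\qquad e=b|_p .
\]
The coefficient is then $C_{\lambda,e}^\gamma$, which does not depend on $p$. The conditions on $b$ become $e^+=a^+$ and $p_{r_j}\le n_j$ for all $j$. Since $r_j\le p_{r_j}$, they force $e$ to be $a$-admissible.

Fix $e$ and $\gamma$. The sequence $p_q-q$ is weakly increasing and at most $n-k$. Hence $p_{r_j}\le n_j$ holds for all $j$ if and only if $p_q\le m_q$ holds for all $q$. The weak compositions $c$ that occur are thus exactly those with $c^+=\gamma$ and $c\ge\gamma[a,e]$. Their atoms sum to $\qlas_{\gamma[a,e]}$.
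\end{proof}

\begin{corollary}\label{cor:qgroth}
We have $\ks_\lambda\cdot\kS_\alpha=\sum_{e,\gamma}C_{\lambda,e}^\gamma\,\kS_\gamma$, where $\gamma$ is a composition with at most $n$ parts and $e$ is a weak composition of the same length with $e^+=\alpha$.
\end{corollary}

\begin{proof}
Take $a=(0,\dots,0,\alpha)$. Then $n_j=n-\ell+j$, while $r_j\le k-\ell+j$. So $n_j-r_j\ge n-k$ for all $j$. Every $e$ with $e^+=\alpha$ is therefore admissible, and $\gamma[a,e]=(0,\dots,0,\gamma)$.
\end{proof}

Theorems~\ref{thm:atomrule} and~\ref{thm:qlasrule} and Corollary~\ref{cor:qgroth} together prove Theorem~\ref{thm:sym}.

\section{Products that are not positive}\label{sec:negative}

In this section $\beta=0$, so the operators are $\pi_if=\partial_i(x_if)$.

\subsection{Proof of Theorem~\ref{thm:negative}}

We construct a linear functional that is nonnegative on atoms, and show that it is eventually negative on our products. Let $n=18$, and put
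\[
J=\{4,6,8,10,12,14,16\},\qquad y_i=1-x_i,\qquad \one=(1,\dots,1).
\]
Let $I\subset\mathbb{R}[x_1,\dots,x_n]$ be the ideal generated by the symmetric polynomials that vanish at $\one$, and let $K$ be the quotient ring. Then $K$ is the coinvariant algebra in $y_1,\dots,y_n$, so it is finite dimensional. Each $\pi_i$ preserves $I$ and hence acts on $K$.

Let $u_\circ$ be the longest element of $S_6\subset S_{18}$, and define
\[
\varepsilon(f)=\bigl(\pi_{u_\circ}\,(\pi_6\pi_5)(\pi_7\pi_6)\cdots(\pi_{17}\pi_{16})\,f\bigr)(\one).
\]

\begin{lemma}\label{lem:functional}
The functional $\varepsilon$ vanishes on $I$ and is nonnegative on every Demazure atom.
\end{lemma}

\begin{proof}
The operators preserve $I$, and the elements of $I$ vanish at $\one$. By the second identity of \eqref{eq:hecke} and by \eqref{eq:atomorzero}, each $\pi_i$ sends an atom to a (possibly empty) sum of atoms. Atoms have nonnegative coefficients, so they are nonnegative at $\one$.
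\end{proof}

\begin{lemma}\label{lem:limits}
As $N\to\infty$, the following limits hold in $K$:
\[
\frac{s_{(N^{12})}(x_1,\dots,x_{16})}{s_{(N^{12})}(\one)}\longrightarrow(y_{17}y_{18})^{12},
\qquad
\frac{\key_{Nb}}{N^{153}}\longrightarrow\prod_{j\in J}(1-x_{j+1}\cdots x_{18}).
\]
\end{lemma}

\begin{proof}
Let $\lambda=(N^{12})$ with $N\ge2$. The formula for a Schur function of a difference of alphabets \cite[Chapter~I]{Mac95} gives
\[
s_\lambda(x_1,\dots,x_{16})=\sum_{\sigma\subseteq(2^{12})}(-1)^{|\sigma|}\,s_{\lambda/\sigma}(x_1,\dots,x_{18})\,s_{\sigma'}(x_{17},x_{18}).
\]
In $K$, we may replace $s_{\lambda/\sigma}$ by its value at $\one$. Since $\lambda$ is a rectangle, $s_{\lambda/\sigma}=s_\nu$ for $\nu=(N-\sigma_{12},\dots,N-\sigma_1)$. Weyl's dimension formula gives
\[
\frac{s_\nu(\one)}{s_\lambda(\one)}=s_\sigma(1^{12})\prod_{i\le12<j\le18}\frac{\nu_i+j-i}{N+j-i}\longrightarrow s_\sigma(1^{12}).
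\]
By the dual Cauchy identity,
\[
\sum_\sigma(-1)^{|\sigma|}s_\sigma(1^{12})s_{\sigma'}(x_{17},x_{18})=(1-x_{17})^{12}(1-x_{18})^{12}.
\]
This proves the first limit.

For the second, let $\rho=(17,16,\dots,0)$, let $w_\circ$ be the longest element of $S_{18}$, and let $v=\prod_{j\in J}s_j$. Then $b=vw_\circ\rho$, so $\key_{Nb}=\pi_{vw_\circ}\x^{N\rho}$. Put $z_k=y_{n+1-k}$. In these variables,
\[
\pi_{n-k}f=\frac{(1-z_{k+1})f-(1-z_k)\,f|_{z_k\leftrightarrow z_{k+1}}}{z_k-z_{k+1}} .
\]
These are the operators that generate the ordinary Grothendieck polynomials $\mathfrak{G}_w(z)$ from $\mathfrak{G}_{w_\circ}=z^\rho$ \cite{LS82}. Hence
\[
\pi_{w_\circ}z^\rho=1,\qquad \pi_{vw_\circ}z^\rho=\mathfrak{G}_{w_\circ vw_\circ}(z).
\]
The permutation $w_\circ vw_\circ$ is the product of the commuting reflections $s_{n-j}$ for $j\in J$. By the formula of \cite{FK94}, its Grothendieck polynomial is the product of the polynomials
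\[
\mathfrak{G}_{s_{n-j}}(z)=1-(1-z_1)\cdots(1-z_{n-j})=1-x_{j+1}\cdots x_n .
\]

It remains to show that $N^{-153}\x^{N\rho}\to z^\rho$ in $K$. Graded by degree in $z$, the algebra $K$ vanishes above degree $\binom{18}{2}=153$, and $z^\rho$ spans its component of degree $153$. Write $\x^\rho=1+t$, where $t$ has no constant term in $z$. Then $\x^{N\rho}=\sum_{k\le153}\binom Nk t^k$ in $K$. Thus $N^{-153}\x^{N\rho}$ tends to $t^{153}/153!$, which is $\kappa z^\rho$ for some real number $\kappa$. Now apply $\pi_{w_\circ}$. In $K$ we have $\pi_{w_\circ}\x^{N\rho}=s_{N\rho}(\one)=(N+1)^{153}$, so $\kappa=1$.
\end{proof}

For $6\le k\le18$, define
\[
g_k(x_1,\dots,x_k)=(y_{k-1}y_k)^{k-6}\prod_{j\in J}\bigl(1-x_{\min(j,k-2)+1}\cdots x_k\bigr).
\]
Then $g_{18}$ is the product of the two limits in Lemma~\ref{lem:limits}, and $g_6=(1-x_5x_6)^7$.

\begin{lemma}\label{lem:minus7}
We have $\varepsilon(g_{18})=-7$.
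\end{lemma}

\begin{proof}
Fix $k\ge7$, and write $(p,q,r)=(x_{k-2},x_{k-1},x_k)$. If $g(p;q,r)$ is symmetric in $q$ and $r$, then $\pi_{k-1}\pi_{k-2}g=\pi_{k-1}\pi_{k-2}\pi_{k-1}g$. By Weyl's formula, this equals
\[
\frac{g(p;q,r)}{(1-q/p)(1-r/p)}+\frac{g(q;p,r)}{(1-p/q)(1-r/q)}+\frac{g(r;p,q)}{(1-p/r)(1-q/r)} .
\]
Take $g=g_k$, which is symmetric in $q,r$ and divisible by $(1-q)(1-r)$. At $r=1$, the first two terms vanish, and therefore
\[
(\pi_{k-1}\pi_{k-2}\,g_k)\big|_{x_k=1}=\frac{g_k(x_1,\dots,x_{k-3},1,x_{k-2},x_{k-1})}{y_{k-2}\,y_{k-1}}=g_{k-1}.
\]

In the definition of $\varepsilon$, the operators applied after $\pi_{k-1}\pi_{k-2}$ do not involve $x_k$. We may therefore set $x_k=1$ immediately after that step. Doing so for $k=18,17,\dots,7$ gives $\varepsilon(g_{18})=(\pi_{u_\circ}g_6)(\one)$.

Weyl's dimension formula, applied to the weight $(0,0,0,0,i,i)$, gives
\[
\bigl(\pi_{u_\circ}(x_5x_6)^i\bigr)(\one)=\prod_{m=1}^4\frac{(m-i)(m+1-i)}{m(m+1)} .
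\]
For $i=0,1,\dots,7$, these values are $1,0,0,0,0,0,1,15$. Expanding $(1-x_5x_6)^7$, we obtain $\varepsilon(g_{18})=1+7\cdot1-15=-7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Let $f_N$ be the product in the theorem. Multiplication and $\varepsilon$ are continuous on the finite-dimensional algebra $K$. By Lemmas~\ref{lem:limits} and~\ref{lem:minus7},
\[
\lim_{N\to\infty}\frac{\varepsilon(f_N)}{N^{153}\,s_{(N^{12})}(\one)}=-7 .
\]
Hence $\varepsilon(f_N)<0$ for large $N$. By Lemma~\ref{lem:functional}, $f_N$ is not a positive sum of atoms.
\end{proof}

\begin{remark}
The example comes from geometry, although the proof does not use it. The ring $K$ is the real $K$-theory of the flag variety. The two limits are classes of Schubert varieties, and $\varepsilon$ is the Euler characteristic over a third Schubert variety. In general position, the three meet in a variety that fibers over the classical genus $8$ curve cut from $\mathrm{Gr}(2,6)$ by seven hyperplanes. The number $-7$ is the Euler characteristic of the structure sheaf of that curve.
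\end{remark}

\begin{remark}
A Schur polynomial in all $n$ variables times a Demazure character is atom-positive \cite{HLMvW11}, and Theorem~\ref{thm:negative} shows that this can fail for $n-2$ variables. We do not know what happens for $n-1$ variables.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:table}}

We continue to name the nine families by their overbarred symbols, although all the counterexamples below are at $\beta=0$. We first check that Figure~\ref{fig:poset} is missing no relations.

\begin{lemma}\label{lem:noarrows}
If $X\not\preceq Z$, then for some $n\le3$ there is a member of $X$ that is not $Z$-positive, even at $\beta=0$.
\end{lemma}

\begin{proof}
By inspection of Figure~\ref{fig:poset}, we have $X'\preceq X$ and $Z\preceq Z'$ for one of the pairs
\[
(X',Z')=(\gro,\kF),\ (\kS,\las),\ (\las,\gro),\ (\kF,\latom),\ (\latom,\glide).
\]
So it is enough to treat these five. For the first, $\schub_{10}=x_1$ is not quasisymmetric in two variables. For the others, with Schubert polynomials indexed by their codes, we have
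\begin{align*}
S_{12}(x_1,x_2)&=\key_{12}-\key_{21}, & \key_{101}&=\schub_{101}-\schub_{200},\\
F_{13}(x_1,x_2)&=\atom_{13}-\atom_{22}, & \atom_{01}&=\slide_{01}-\slide_{10}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:badtriples}
Products fail to be positive at $\beta=0$, for some $n\le18$, for each of the triples
\[
(X,Y,Z)=(\kS,\kS,\latom),\ (\gro,\kS,\latom),\ (\gro,\las,\latom),\ (\latom,\latom,\kaon).
\]
\end{lemma}

\begin{proof}
The third triple is Theorem~\ref{thm:negative}, since $s_{(N^{12})}(x_1,\dots,x_{16})$ is a Schubert polynomial. For the others, we have
\begin{align*}
S_{12}(x_1,x_2)^2&=\x^{24}=\atom_{24}-\atom_{33},\\
\schub_{010}\cdot S_{123}(x_1,x_2,x_3)&=\x^{223}+\x^{133}=\atom_{133}-\atom_{232},\\
\atom_{01}^2&=\x^{02}=\pion_{02}-\pion_{11}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:table}]
Positivity for a triple $(X,Y,Z)$ implies positivity for $(X',Y',Z')$ whenever $X'\preceq X$, $Y'\preceq Y$ and $Z\preceq Z'$. We use this throughout.

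To see that (2) implies (1), it is enough to take $Z=X*Y$. The entries $\ks$, $\gro$, $\las$, $\kF$ and $\glide$ follow from the results quoted in Section~\ref{sec:known}. The entries $\kS$, $\qlas$ and $\latom$ are Theorem~\ref{thm:sym}. For each entry $\kaon$, one factor is glide-positive and the other is kaon-positive, so Theorem~\ref{thm:kaon} applies.

Conversely, assume that products are $Z$-positive at $\beta=0$ for all $n\le18$. Every family contains $1$, so Lemma~\ref{lem:noarrows} gives $X\preceq Z$ and $Y\preceq Z$. This proves (2) if one of $X,Y$ is $\ks$, or if both are $\gro$. The last triple of Lemma~\ref{lem:badtriples} shows that $X$ and $Y$ cannot both lie in $\{\latom,\kaon\}$.

In every remaining case, up to order, $(X,Y)$ lies componentwise above one of $(\kS,\kS)$, $(\gro,\kS)$ and $(\gro,\las)$. Lemma~\ref{lem:badtriples} then gives $Z\not\preceq\latom$. Hence $Z$ belongs to the chain $\kF\preceq\glide\preceq\kaon$. In these cases, $X*Y$ is the least member of that chain lying above both $X$ and $Y$. Therefore $X*Y\preceq Z$.
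\end{proof}

\begin{thebibliography}{HLMvW11}

\bibitem[Ass21]{Ass21} S.~Assaf, \emph{An insertion algorithm for multiplying Demazure characters by Schur polynomials}, preprint.

\bibitem[AS17]{AS17} S.~Assaf and D.~Searles, \emph{Schubert polynomials, slide polynomials, Stanley symmetric functions and quasi-Yamanouchi pipe dreams}, Adv. Math. \textbf{306} (2017), 89--122.

\bibitem[Bri02]{Bri02} M.~Brion, \emph{Positivity in the Grothendieck group of complex flag varieties}, J. Algebra \textbf{258} (2002), 137--159.

\bibitem[Buc02]{Buc02} A.~Buch, \emph{A Littlewood--Richardson rule for the $K$-theory of Grassmannians}, Acta Math. \textbf{189} (2002), 37--78.

\bibitem[BSW20]{BSW20} V.~Buciumas, T.~Scrimshaw, and K.~Weber, \emph{Colored five-vertex models and Lascoux polynomials and atoms}, J. Lond. Math. Soc. (2) \textbf{102} (2020), 1047--1066.

\bibitem[FK94]{FK94} S.~Fomin and A.~Kirillov, \emph{Grothendieck polynomials and the Yang--Baxter equation}, Formal Power Series and Algebraic Combinatorics, DIMACS, 1994, 183--190.

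\bibitem[HLMvW11]{HLMvW11} J.~Haglund, K.~Luoto, S.~Mason, and S.~van Willigenburg, \emph{Refinements of the Littlewood--Richardson rule}, Trans. Amer. Math. Soc. \textbf{363} (2011), 1665--1686.

\bibitem[HN24]{HN24} A.~Hicks and E.~Niese, \emph{Quasisymmetric divided difference operators and polynomial bases}, arXiv:2406.02420.

\bibitem[Hod26]{Hod26} R.~Hodges, \emph{Counterexamples to the Reiner--Shimozono conjecture and the failure of Schubert filtrations}, arXiv:2609.28169.

\bibitem[LP07]{LP07} T.~Lam and P.~Pylyavskyy, \emph{Combinatorial Hopf algebras and $K$-homology of Grassmannians}, Int. Math. Res. Not. (2007), rnm125.

\bibitem[LS82]{LS82} A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Structure de Hopf de l'anneau de cohomologie et de l'anneau de Grothendieck d'une vari\'et\'e de drapeaux}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{295} (1982), 629--633.

\bibitem[Mac95]{Mac95} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

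\bibitem[Mon16]{Mon16} C.~Monical, \emph{Set-valued skyline fillings}, arXiv:1611.08777.

\bibitem[MPS21]{MPS21} C.~Monical, O.~Pechenik, and D.~Searles, \emph{Polynomials from combinatorial $K$-theory}, Canad. J. Math. \textbf{73} (2021), 29--62. Numbering follows arXiv:1806.03802v1.

\bibitem[OY23]{OY23} G.~Orelowitz and T.~Yu, \emph{Lascoux expansion of the product of a Lascoux and a stable Grothendieck}, arXiv:2312.01647.

\bibitem[PS19]{PS19} O.~Pechenik and D.~Searles, \emph{Decompositions of Grothendieck polynomials}, Int. Math. Res. Not. (2019), 3214--3241.

\bibitem[PS20]{PS20} O.~Pechenik and D.~Searles, \emph{Asymmetric function theory}, Schubert Calculus and Its Applications in Combinatorics and Representation Theory, Springer, 2020; arXiv:1904.01358.

\bibitem[Pie24]{Pie24} L.~Pierson, \emph{Proof of a $K$-theoretic polynomial conjecture of Monical, Pechenik, and Searles}, arXiv:2408.01390.

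\bibitem[Pun16]{Pun16} A.~Pun, \emph{On decomposition of the product of Demazure atoms and Demazure characters}, Ph.D. thesis, University of Pennsylvania, 2016.

\bibitem[Sea20]{Sea20} D.~Searles, \emph{Polynomial bases: positivity and Schur multiplication}, Trans. Amer. Math. Soc. \textbf{373} (2020), 819--847.

\bibitem[SY23]{SY23} M.~Shimozono and T.~Yu, \emph{Grothendieck-to-Lascoux expansions}, Trans. Amer. Math. Soc. \textbf{376} (2023), 5181--5220.

\end{thebibliography}

\end{document}
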